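\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defn}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PU}{\mathrm{PU}_3}
\newcommand{\SU}{\mathrm{SU}_3}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tg}{\widetilde{\Gamma}}
\newcommand{\x}{\mathcal{X}}
\newcommand{\xf}{\widetilde{\mathcal{X}}_{\mathrm{flex}}}
\newcommand{\xa}{\widetilde{\mathcal{X}}_{\mathrm{all}}}
\newcommand{\pe}{\mathrm{FindFlex}(\epsilon)}
\newcommand{\hw}{\widehat{W}}
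\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}

\title[The exact topological complexity of finding a flex point]{The exact topological complexity of finding a flex point on a cubic plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that finding a flex point on a smooth cubic plane curve has topological complexity exactly 7 in the sense of Smale. We also show that the associated cover has Schwarz genus 8, as conjectured by Chen and Wan, and that the cover given by ordering all nine flex points has Schwarz genus 9.
\end{abstract}

\maketitle

\section{Introduction}

The topological complexity of Smale \cite{Smale} counts the decisions that an algorithm cannot avoid. For roots of polynomials it has been studied by Smale, Vassiliev \cite{Vassiliev}, De Concini--Procesi--Salvetti \cite{DPS} and Arone \cite{Arone}. Chen and Wan \cite{CW} brought the question to enumerative geometry, starting with flex points of cubic curves, and Chen and Gu \cite{CG} gave lower bounds for cubic surfaces and quartic curves. This paper determines the exact answer for cubic curves.

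For $\epsilon>0$, the problem posed in \cite{CW} is the following.
\begin{quote}
$\pe$: from the coefficients of a nonsingular cubic form $F(x,y,z)$, compute homogeneous coordinates of a point of $\CP^2$ at distance at most $\epsilon$ from one of the nine flex points of the curve $F=0$.
\end{quote}
We scale the Fubini--Study distance so that $d([u],[v])=2\arccos|\langle u,v\rangle|$ for unit vectors $u,v$. The flex points of the Fermat cubic are then $2\pi/3$ apart, which is the value used in \cite{CW}. An \emph{algorithm} is a finite rooted tree whose \emph{computation nodes} perform rational operations on real numbers and whose \emph{branching nodes} test an inequality. The \emph{topological complexity} of the problem is the least number of branching nodes in an algorithm that solves it. Section \ref{sec:alg} has the details.

\begin{thm}\label{thm:complexity}
For every $0<\epsilon<\pi/3$, the topological complexity of $\pe$ is exactly $7$.
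\end{thm}

The upper bound holds for every $\epsilon>0$. It is attained by one algorithm that works on all smooth cubics, however close they are to being singular.

The topology behind Theorem \ref{thm:complexity} is measured by the following invariant.

\begin{defn}[\cite{Schwarz}]
The \emph{Schwarz genus} $g(Y/X)$ of a cover $Y\to X$ is the least number of open sets, each admitting a continuous section, that are needed to cover $X$.
\end{defn}

Let $\x\subset\CP^9$ be the space of smooth cubic curves, and put
\begin{align*}
\xf&:=\{(F,p) : F\in\x,\ p\text{ is a flex point of }F\},\\
\xa&:=\{(F,p_1,\dots,p_9) : F\in\x,\ p_1,\dots,p_9\text{ are the nine flex points of }F\}.
\end{align*}
The main theorem of \cite{CW} states that $8\le g(\xf/\x)\le 9$, and Conjecture 1.3 there predicts the value 8. We prove the conjecture.

\begin{thm}\label{thm:genus}
$g(\xf/\x)=8$.
\end{thm}

Asking for all the flex points at once raises the genus.

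\begin{thm}\label{thm:all}
$g(\xa/\x)=9$.
\end{thm}

The upper bound in Theorem \ref{thm:genus} comes from a 7-manifold on which the Hessian group acts so that every stabilizer fixes a flex point. Both lower bounds on the genus come from one Euler class computation. The hardest step is the upper bound in Theorem \ref{thm:complexity}. It is not a formal consequence of Theorem \ref{thm:genus}, because $\x$ is not compact and continuous functions on it need not be uniform limits of rational ones. We show that rational functions determine the relevant data at infinity up to 16th roots of unity. We then remove this ambiguity by obstruction theory, using that 9 is odd.

\begin{remark}[\textbf{Relation to earlier work}]
The lower bounds in Theorems \ref{thm:complexity} and \ref{thm:genus} are stated in \cite{CW}, and we follow that paper in restricting to the unitary orbit of the Fermat cubic. However, the map on cohomology with constant coefficients used there is zero, as we explain at the end of Section \ref{sec:lower}. We therefore give a new proof, with twisted coefficients. All references to \cite{CW} are to the arXiv version.

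The idea of lowering the dimension by dividing by a circle is taken from \cite[Proposition 6.4]{CW}, where it is applied to a subgroup that acts freely on the quotient, following a suggestion of van Limbeek. Turning an open cover into an algorithm by polynomial approximation goes back to Vassiliev \cite{Vassiliev}, for compact sets of inputs. The link between bounded rational functions and valuations is familiar from the theory of real holomorphy rings \cite{Becker}.
\end{remark}

\section{Previous results}

This section collects the known facts on which the proofs rely.

\subsection{Schwarz genus and equivariant maps}

\begin{thm}[Schwarz \cite{Schwarz}; see {\cite[Section 2.1]{CW}}]\label{thm:schwarz}
Let $Y\to X$ be a cover of a paracompact space.
\begin{enumerate}
\item Every pullback of the cover has genus at most $g(Y/X)$.
\item If $X$ is a CW complex of dimension $n$, then $g(Y/X)\le n+1$.
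\item Suppose that the cover is a principal $\Pi$-bundle with classifying map $cl:X\to B\Pi$. If $cl^*:H^n(B\Pi;U)\to H^n(X;U)$ is nonzero for some $\Pi$-module $U$, then $g(Y/X)\ge n+1$.
\end{enumerate}
\end{thm}

We write points of the $n$-fold join $Y^{*n}$ as ordered sums $\sum_{i=1}^n t_iy_i$ with $t_i\ge0$ and $\sum t_i=1$. If $Y$ is nonempty, then $Y^{*n}$ is $(n-2)$-connected. If a group $S$ acts on $Y$, then $(Y^{*n})^S=(Y^S)^{*n}$.

Let $\Pi$ be a finite group. A closed smooth $\Pi$-manifold is a finite $\Pi$-CW complex \cite{Illman}. Extending over one orbit of cells at a time gives the following lemma.

\begin{lem}\label{lem:cells}
Let $X$ be a $\Pi$-CW complex of dimension $n$ and $Y$ a $\Pi$-space. If $Y^S$ is nonempty and $(n-1)$-connected for every stabilizer $S$ of a point of $X$, then there is an equivariant map $X\to Y$.
\end{lem}

We also use obstruction theory as in \cite[Section II.3]{tomDieck}. Let $(X,X')$ be a $\Pi$-CW pair such that $\Pi$ acts freely on $X\setminus X'$, and write $H^*_\Pi(X,X';U)$ for the cohomology of $\Hom_\Pi(C_*(X,X'),U)$. Let $Y$ be a simply connected $\Pi$-space. Any equivariant map $X'\to Y$ extends to $X'\cup X^{(2)}$. For $n\geq 2$, an equivariant map $X'\cup X^{(n)}\to Y$ has a natural obstruction class in $H_\Pi^{n+1}(X,X';\pi_nY)$. This class vanishes if and only if the restriction to $X'\cup X^{(n-1)}$ extends to $X'\cup X^{(n+1)}$. If $Y$ is $(n-1)$-connected, the class depends only on the equivariant homotopy class of the map on $X'$.

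\subsection{The Hesse pencil and the Hessian group}\label{sec:hesse}

We refer to \cite[Sections 2 and 4]{AD}. Put $w=e^{2\pi i/3}$ and $G=\SL_3(\CC)$. Each smooth cubic is $g\cdot F_\lambda$ for some $g\in G$, where
$$F_\lambda=x^3+y^3+z^3-3\lambda xyz,\qquad \lambda^3\neq1.$$
The curves $F_\lambda$ all have the same set $\Phi$ of flex points. It consists of the points $[1:-w^j:0]$ and their cyclic permutations. Any two of them are at distance $2\pi/3$. We regard each $\ell\in\Phi$ as a line in $\CC^3$.

The \emph{Hessian group} $\Gamma\subset\PU$ is the group of projective transformations preserving $\Phi$. There is a bijection $\Phi\cong\F_3^2$ under which $\Gamma$ becomes the affine group $\F_3^2\rtimes\SL_2(\F_3)$. Let $A$ be the matrix of a cyclic permutation of the coordinates, and put $B=\mathrm{diag}(1,w,w^2)$ and $C=\mathrm{diag}(1,1,w)$. The subgroups
$$K:=\langle A,B\rangle\subset P:=\langle A,B,C\rangle\subset\Gamma$$
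are the group of translations and a Sylow 3-subgroup. Both preserve the Fermat cubic $F_0$.

Let $\tg\subset\SU$ be the preimage of $\Gamma$. It has order $648=8\cdot81$, and it acts on $G$ and on $\SU$ by $\gamma\cdot g=g\gamma^{-1}$. The fibers of the map $\mathrm{PGL}_3(\CC)\times\{\lambda^3\ne1\}\to\x$, $(g,\lambda)\mapsto g\cdot F_\lambda$, are the orbits of $\Gamma$ \cite[Lemma 3.2]{CW}. The induced bijective morphism from the quotient variety to the smooth variety $\x$ is an isomorphism, by Zariski's main theorem. So we have a morphism of algebraic varieties
\begin{equation}\label{eq:rho}
\rho:\x\to G/\tg,\qquad g\cdot F_\lambda\mapsto g\tg.
\end{equation}
If $\rho(F)=g\tg$, then the flex points of $F$ are the lines $g\ell$ with $\ell\in\Phi$.

\subsection{Primes and valuations in Galois extensions}

\begin{thm}[{\cite[Chapter V, \S2.2]{Bourbaki}}]\label{thm:primes}
Let a finite group $\Pi$ act on a commutative $\CC$-algebra $R'$, with ring of invariants $R$. Two primes of $R'$ that have the same intersection with $R$ are conjugate under $\Pi$. For a prime $\fp$ of $R'$, the field $\mathrm{Frac}(R'/\fp)$ is a finite Galois extension of $\mathrm{Frac}(R/(\fp\cap R))$, and the stabilizer of $\fp$ maps onto the Galois group.
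\end{thm}

\begin{thm}[{\cite[Chapter VI, \S7 and \S12]{ZS}}]\label{thm:val}
Let $\LL/\KK$ be a finite Galois extension of fields containing $\CC$.
\begin{enumerate}
\item Two valuation rings of $\LL$ that have the same intersection with $\KK$ are Galois conjugate.
\item Let $v$ be a valuation of $\LL$, of any rank, which is trivial on $\CC$ and has residue field $\CC$. Let $\nu$ be its residue map. Then $\sigma\mapsto\big(v(f)\mapsto\nu(\sigma f/f)\big)$ is an isomorphism from the stabilizer of the valuation ring in the Galois group onto $\Hom\big(v(\LL^\times)/v(\KK^\times),\CC^\times\big)$.
\end{enumerate}
\end{thm}

\section{Upper bound for the Schwarz genus}

\begin{thm}\label{thm:upper}
$g(\xf/\x)\le8$.
\end{thm}

Consider the following subgroups of $\SU$:
$$H:=\{\mathrm{diag}(t,t,t^{-2}):|t|=1\},\qquad D:=\{d\in\SU: d\text{ is diagonal and }d^{16}=1\}.$$
The coset space $W:=HD\backslash\SU$ is a closed 7-manifold with a smooth action of $\tg$. The finite group $D$ plays no role in this section, and is included for use in Section \ref{sec:alg}.

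\begin{prop}\label{prop:W}
There is a $\tg$-equivariant map $W\to\Phi^{*8}$.
\end{prop}

\begin{proof}[Proof that Proposition \ref{prop:W} implies Theorem \ref{thm:upper}]
Gram--Schmidt orthonormalization of the rows is a continuous map $k:G\to\SU$ with $k(g\gamma^{-1})=k(g)\gamma^{-1}$ for $\gamma\in\SU$. The composite $G\to\SU\to W\to\Phi^{*8}$ is therefore equivariant. Write it as $g\mapsto\sum_{i=1}^8t_i(g)\ell_i(g)$. The function $t_i$ is $\tg$-invariant, and so is the point $g\ell_i(g)\in\CP^2$ wherever $t_i>0$. Composing with $\rho$, we get a continuous choice of flex point on each of the eight open sets $\{t_i\circ\rho>0\}$, and these cover $\x$.
\end{proof}

The proof of the proposition uses the 2-subgroups of $\tg$. Fix $\ell_0\in\Phi$ and let $\tg_0\subset\tg$ be its stabilizer.

\begin{lem}\label{lem:two}
\leavevmode
\begin{enumerate}
\item The group $\tg_0$ has a unique Sylow 2-subgroup $Q$. It is a quaternion group of order 8, it acts simply transitively on $\Phi\setminus\{\ell_0\}$, and it fixes every vector of $\ell_0$.
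\item The involutions of $\tg$ are nine elements $\iota_\ell$, $\ell\in\Phi$, where $\ell$ is the only fixed point of $\iota_\ell$ in $\Phi$. Every nontrivial 2-subgroup of $\tg$ contains exactly one of them.
\end{enumerate}
\end{lem}

\begin{proof}
The commutator subgroup of $\SL_2(\F_3)$ is the quaternion group $Q_8$. It is the unique Sylow 2-subgroup, and it acts freely on $\F_3^2\setminus\{0\}$ because its only involution is $-1$. The group $\tg_0$ is a central extension of $\SL_2(\F_3)$ by $\Z/3$, so the preimage of $Q_8$ is $Q\times\Z/3$ with $Q\cong Q_8$. The commutator subgroup of $\tg_0$ maps onto $Q_8$ and hence contains $Q$. So $Q$ acts trivially on the one-dimensional representation $\ell_0$. This proves (1). Since $Q$ is also a Sylow subgroup of $\tg$, (2) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:W}]
Let $S$ be the stabilizer of a point of $W$. By Lemma \ref{lem:cells} it is enough to show that $S$ fixes a point of $\Phi$, for then $(\Phi^S)^{*8}$ is 6-connected. The group $S$ is conjugate in $\SU$ to a subgroup of $HD$, so it is abelian.

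If $|S|$ is even, then $S$ contains and centralizes some $\iota_\ell$. Hence $S$ fixes $\ell$.

If $|S|$ is odd, then $S$ is a 3-group, and it is conjugate into $H$ because $HD/H$ is a 2-group. So $S$ is generated by one matrix $\gamma$ with a repeated eigenvalue. After conjugating in $\tg$, we may assume that the image of $\gamma$ lies in $P$. A nondiagonal element of $P$ is a monomial matrix whose permutation is a 3-cycle. Its characteristic polynomial $t^3-c$ has distinct roots. Thus $\gamma$ is diagonal with two equal entries. It fixes a coordinate line of $\CP^2$ pointwise, and that line contains three points of $\Phi$.
\end{proof}

\section{Lower bound for the Schwarz genus}\label{sec:lower}

The next statement completes the proof of Theorem \ref{thm:genus}.

\begin{thm}\label{thm:lower}
The cover $\PU\to\PU/K$ has genus at least 8, and so $g(\xf/\x)\ge8$.
\end{thm}

\begin{prop}\label{prop:twisted}
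There is a two-dimensional $\F_3[K]$-module $U$ for which the map $cl^*:H^7(BK;U)\to H^7(\PU/K;U)$ is nonzero.
\end{prop}

\begin{proof}[Proof that Proposition \ref{prop:twisted} implies Theorem \ref{thm:lower}]
The first claim follows from Theorem \ref{thm:schwarz}(3). The pullback of $\xf$ along the orbit map $\PU/K\to\x$, $gK\mapsto g\cdot F_0$, is $\PU\times_K\Phi$. This is the cover $\PU\to\PU/K$, since $K$ acts simply transitively on $\Phi$. Now apply Theorem \ref{thm:schwarz}(1).
\end{proof}

Let $T\subset\PU$ be the diagonal torus. The following lemma reduces the proposition to a computation on a 2-torus. We will use it again in Section \ref{sec:all}.

\begin{lem}\label{lem:euler}
Let $S=S'\rtimes\langle A\rangle$, where $S'\subset T$ is a finite subgroup normalized by $A$. There is a class $e\in H^6(BS;\F_3)$ such that
$$\langle cl^*e\cup\eta,[\PU/S]\rangle=\pm2\,\langle\eta,[T/S']\rangle\qquad\text{for all }\eta\in H^2(\PU/S;\F_3).$$
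\end{lem}

\begin{proof}
Put $N=T\rtimes\langle A\rangle$. The 6-manifold $\PU/N$ is a free quotient of the flag manifold by a group of order 3. So it is orientable and has Euler characteristic $6/3=2$. Its tangent bundle is associated to the representation $\mathfrak{pu}_3/\mathfrak t$ of $N$. Let $e$ be the mod 3 Euler class of this representation restricted to $S$. Then $cl^*e$ is the pullback of the Euler class of $\PU/N$ along the bundle $\PU/S\to\PU/N$. Hence it is Poincar\'e dual to twice the fiber, and the fiber is $N/S=T/S'$.
\end{proof}

Recall how a group 2-cocycle $\eta$ is evaluated on a torus. If a basis of the fundamental group of the torus maps to the commuting elements $s,t$, the value is $\pm(\eta(s,t)-\eta(t,s))$.

\begin{proof}[Proof of Proposition \ref{prop:twisted}]
The fundamental group of $\PU/K$ is the preimage $\widetilde K\subset\SU$ of $K$, the Heisenberg group of order 27. Identify $\widetilde K$ with $\F_3^3$ under the product
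$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'),$$
in such a way that $B=(1,0,0)$ and $A=(0,1,0)$. Then $c=(0,0,1)$ generates the scalar matrices in $\widetilde K$. Let $U=\F_3^2$, with $(x,y,z)$ acting by $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. This action factors through $K$ and preserves the pairing $\det:U\otimes U\to\F_3$. The functions
$$a(x,y,z)=\begin{pmatrix}-x^2\\x\end{pmatrix},\qquad b(x,y,z)=\begin{pmatrix}z\\y\end{pmatrix}$$
both satisfy the cocycle identity $f(st)=f(s)+sf(t)$. The first factors through $K$. So we get classes $a\in H^1(BK;U)$ and $b\in H^1(\PU/K;U)$. Their product $\eta=cl^*a\cup b\in H^2(\PU/K;\F_3)$ is represented by the cocycle $\eta(s,t)=\det(a(s),s\,b(t))$ on $\widetilde K$.

Apply Lemma \ref{lem:euler} with $S'=\langle B\rangle$. The torus $T/S'$ is the quotient of the diagonal torus of $\SU$ by its 3-torsion subgroup $\langle B,c\rangle$. Its fundamental group $\Z^2$ maps onto $\langle B,c\rangle\cong\F_3^2$. Some basis maps to $B,c$, because $\mathrm{GL}_2(\Z)\to\mathrm{GL}_2(\F_3)$ is onto. Since $a(c)=0$,
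$$\eta(B,c)-\eta(c,B)=\det\begin{pmatrix}-1&1\\1&0\end{pmatrix}=-1.$$
Therefore $cl^*(e\cup a)\cup b\ne0$, and in particular $cl^*(e\cup a)\neq0$.
\end{proof}

\begin{remark}
Twisted coefficients are needed here. Proposition 4.2(1) of \cite{CW} asserts that $cl^*$ is nonzero on $H^7(BK;\F_3)$, but that map vanishes. Indeed, suppose $cl^*u\ne0$. Every class in $H^1(\PU/K;\F_3)=\Hom(\widetilde K,\F_3)$ comes from $K$. By Poincar\'e duality, $cl^*(u\cup y)\neq0$ for some $y\in H^1(BK;\F_3)$. In the ring $H^*(BK;\F_3)=\Lambda(y_1,y_2)\otimes\F_3[x_1,x_2]$, the class $u\cup y$ is $y_1y_2$ times a cubic form in $x_1,x_2$. So inversion of $K$ acts on it by $-1$. On the other hand, inversion is induced by right multiplication by an involution of $\Gamma$. This preserves the orientation of $\PU/K$, because $\PU$ is connected. We have reached a contradiction. The step that fails in \cite{CW} is the identification of the kernel of an edge homomorphism with the ideal generated by the Chern classes.
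\end{remark}

\section{Topological complexity of flex-finding algorithms}\label{sec:alg}

We use the model of \cite{Smale} and \cite[Section 5]{CW}. The root of the tree receives the real and imaginary parts of the coefficients of a nonsingular cubic form. The internal nodes are of two kinds.
\begin{itemize}
\item A \emph{computation node} applies $+,-,\times,\div$ to numbers already computed and to real constants. No input may cause a division by zero.
\item A \emph{branching node} tests whether one of the computed numbers is $\le0$.
\end{itemize}
A leaf returns the real and imaginary parts of a nonzero vector in $\CC^3$. A tree with $n$ leaves has $n-1$ branching nodes.

\subsection{Seven branching nodes are necessary}

This is Smale's argument, applied to the unitary orbit of the Fermat cubic.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:complexity}]
Suppose that an algorithm with $n$ leaves solves $\pe$, where $\epsilon<\pi/3$. The group $\widetilde K$ fixes the polynomial $F_0$ itself. So $g\mapsto g\cdot F_0$ is a continuous family of inputs parametrized by $\SU/\widetilde K=\PU/K$. The flex points of each curve in the family are pairwise $2\pi/3$ apart.

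Carry out the operations on the path to the $i$-th leaf, ignoring the tests. Let $U_i\subset\PU/K$ be the set where these operations are defined and give a point at distance less than $\pi/3$ from a flex point. This set is open, and it contains every parameter whose input reaches the $i$-th leaf. On $U_i$ the nearby flex point is unique and varies continuously. Thus the $U_i$ cover $\PU/K$ and carry sections of $\PU\to\PU/K$. By Theorem \ref{thm:lower}, $n\ge8$.
\end{proof}

\subsection{Seven branching nodes are sufficient}

Let $\mu$ be the group of 16th roots of unity. For $\ell\in\Phi$, let $\Sigma_\ell\cong S^5$ be the unit sphere of $\Hom(\ell,\CC^3)$. Define compact spaces
$$\hw:=D\backslash\SU,\qquad Z:=\hw\times\prod_{\ell\in\Phi}\Sigma_\ell/\mu.$$
The group $\tg$ acts on $Z$. An element $\gamma$ acts on $\hw$ as before, and it sends $u\in\Sigma_\ell$ to $u\circ\gamma^{-1}\in\Sigma_{\gamma\ell}$. With $k$ the Gram--Schmidt map, we have an equivariant map
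$$\kappa:G\to Z,\qquad \kappa(g)=\Big(Dk(g),\ \big(\big[\,g|_\ell/\|g|_\ell\|\,\big]\big)_{\ell\in\Phi}\Big).$$

Let $R=\CC[G]^{\tg}$. Let $\cR$ be the algebra of \emph{bounded} functions on $G$ of the form $p/q$, where $p$ and $q$ are real polynomials in the real and imaginary parts of elements of $R$, and $q$ has no zero on $G$. By \eqref{eq:rho}, an element of $R$ is a regular function on $\x$, that is, a polynomial in the coefficients of $F$ divided by a power of the discriminant. So every element of $\cR$ can be evaluated on every input by computation nodes alone.

\begin{prop}\label{prop:approx}
If $\phi:Z\to\R$ is continuous and $\tg$-invariant, then $\phi\circ\kappa$ is a uniform limit on $G$ of elements of $\cR$.
\end{prop}

\begin{prop}\label{prop:vectors}
There are continuous $\tg$-invariant maps $\xi_1,\dots,\xi_8:Z\to\CC^3$ such that $\sum_i|\xi_i|=1$ and, for all $g\in G$, each vector $\xi_i(\kappa(g))$ lies on one of the nine lines $g\ell$.
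\end{prop}

\begin{proof}[Proof that Propositions \ref{prop:approx} and \ref{prop:vectors} imply the upper bound in Theorem \ref{thm:complexity}]
Choose $0<\tau<1/40$ with $2\arcsin(10\tau)<\epsilon$. By Proposition \ref{prop:approx}, there are maps $\xi_i':G\to\CC^3$ with real coordinates in $\cR$ such that $|\xi_i'-\xi_i\circ\kappa|<\tau$ everywhere. The algorithm first computes all eight vectors $\xi'_i$. For $i=1,\dots,7$ in turn, it tests whether $1/100-|\xi_i'|^2\le0$, and it returns $\xi_i'$ at the first success. If all seven tests fail, it returns $\xi_8'$.

For every input, some $|\xi_i|$ is at least $1/8$, and then $|\xi'_i|>1/10$. So the returned vector $\xi'_j$ always has length at least $1/10$. It is within $\tau$ of a line $g\ell$, which is a flex point of the input curve. Hence $[\xi_j']$ is at distance at most $2\arcsin(10\tau)<\epsilon$ from that flex point.
\end{proof}

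\subsection{Approximation by rational functions}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Bounded functions on the set $G$ are the same as continuous functions on the compact space of ultrafilters on $G$. Let $\omega,\omega'$ be ultrafilters with $\lim_\omega f=\lim_{\omega'}f$ for all $f\in\cR$. By the Stone--Weierstrass theorem, it is enough to show that $\lim_\omega\kappa$ and $\lim_{\omega'}\kappa$ lie in the same $\tg$-orbit. We are free to replace $\omega'$ by a translate under $\tg$, and we will do so three times. Objects attached to $\omega'$ are marked with a prime.

Choose generators $r_1,\dots,r_m$ of $R$ and put $\delta=(1+\sum|r_j|^2)^{-1}$. For $a,b\in R$ and $n\ge0$, the vector $y=(a,b,\delta^n)\in\CC^2\times\R=\R^5$ never vanishes, and the functions $y_iy_j/|y|^2$ belong to $\cR$. Hence
\begin{equation}\label{eq:sign}
\lim\nolimits_{\omega'}\,y/|y|=\pm\lim\nolimits_\omega\,y/|y|.
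\end{equation}

\emph{Step 1: primes.} Put
$$\fp=\{f\in\CC[G]:\lim\nolimits_\omega|f|/\delta^n=0\text{ for all }n\}.$$
Each $f\in\CC[G]$ is integral over $R$, so $|f|$ is bounded by a constant times a power of $1/\delta$. Therefore $\fp$ is an ideal. Its complement contains 1 and is closed under products, so $\fp$ is prime. Equation \eqref{eq:sign} with $b=0$ shows that $\fp\cap R=\fp'\cap R$. By Theorem \ref{thm:primes}, we may translate $\omega'$ so that $\fp=\fp'$. Put $\LL=\mathrm{Frac}(\CC[G]/\fp)$ and $\KK=\mathrm{Frac}(R/(\fp\cap R))$.

\emph{Step 2: valuations.} If $f\in\fp$ and $h\notin\fp$, then $\lim_\omega f/h=0$. So for $f\in\LL^\times$ the limits
$$\nu(f)=\lim\nolimits_\omega f\in\CC\cup\{\infty\},\qquad\theta(f)=\lim\nolimits_\omega f/|f|\in S^1$$
do not depend on the fraction chosen to represent $f$. The elements where $\nu$ is finite, together with 0, form a valuation ring with residue map $\nu$ and residue field $\CC$. Call the valuation $v$. The map $\theta$ is a homomorphism, and it equals $\nu/|\nu|$ on the units of the valuation ring.

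Let $a,b\in R\setminus\fp$, and choose $n$ with $\lim_\omega|a|/\delta^n>0$. Then the limits in \eqref{eq:sign} have a nonzero component in $\CC^2$, which gives $\nu(a/b)=\nu'(a/b)$. The same argument with $b=0$ gives $\theta'(a)=\pm\theta(a)$. Thus $\nu'=\nu$ and $(\theta'/\theta)^2=1$ on $\KK^\times$.

Translating $\omega'$ by an element of the stabilizer of $\fp$ replaces $(\nu',\theta')$ by $(\nu'\circ\sigma,\theta'\circ\sigma)$, and every $\sigma\in\mathrm{Gal}(\LL/\KK)$ arises in this way. By Theorem \ref{thm:val}(1), we may assume that the two valuation rings are equal. Then $\nu=\nu'$, because both maps are the identity on $\CC$.

\emph{Step 3: phases.} The character $\chi=\theta'/\theta$ is now trivial on units, so it is a character of $v(\LL^\times)$. Its square is trivial on $v(\KK^\times)$. The order of the Galois group divides $648$, so Theorem \ref{thm:val}(2) gives $\chi^{16\cdot81}=(\chi^2)^{648}=1$. The same theorem provides a $\sigma$ preserving the valuation ring with $\nu(\sigma f/f)=\chi(f)^{80}$ for all $f$. Translating $\omega'$ accordingly leaves $\nu'$ unchanged and replaces $\chi$ by $\chi^{81}$. We may therefore assume that $\chi^{16}=1$.

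\emph{Step 4: conclusion.} Let $f=(f_1,f_2,f_3):G\to\CC^3$ be a polynomial map without zeros. By the Nullstellensatz, not all $f_i$ lie in $\fp$. Among those that do not, let $f_j$ have the least valuation. Then $f/f_j$ has the same nonzero finite limit along $\omega$ and $\omega'$. It follows that
$$\lim\nolimits_{\omega'}f/|f|=\chi(f_j)\lim\nolimits_\omega f/|f|,\qquad\text{with }\chi(f_j)\in\mu.$$
Taking $f(g)=g|_\ell$ shows that $\lim_\omega\kappa$ and $\lim_{\omega'}\kappa$ agree in the factor $\Sigma_\ell/\mu$. Next let $g_1,g_2$ be the first two rows of $g$. The rows of $k(g)$ satisfy
$$k_1=g_1/|g_1|,\qquad\overline{k_3}=(g_1\times g_2)/|g_1\times g_2|,\qquad\overline{k_2}=k_3\times k_1.$$
Taking $f=g_1$ and $f=g_1\times g_2$ shows that $\lim_{\omega'}k\in D\cdot\lim_\omega k$. So the two limits of $\kappa$ agree in the factor $\hw$ as well.
\end{proof}

\subsection{Choosing homogeneous coordinates}

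Proposition \ref{prop:W} already selects a line on each of eight open sets covering $Z$. Proposition \ref{prop:vectors} asks for vectors on the selected lines, and the tautological line bundle on $\Sigma_\ell/\mu$ is not trivial. We will change the selection so as to absorb this 2-primary obstruction.

First we enlarge $\Sigma_\ell$ to
$$\Lambda_\ell:=\{(u,s)\in\Hom(\ell,\CC^3)\times\CC:\ |u|^2+|s|^2=1,\ s^{16}\in[0,1]\}\cong\Sigma_\ell*\mu,$$
on which $\mu$ acts freely by scalars. The quotient $\Lambda_\ell/\mu$ is the lens space $\Sigma_\ell/\mu$ with a 6-cell attached along the covering map. Its reduced homology is $\Z/16$ in degrees $1,3,5$ and zero otherwise. So the reduced homology groups of the finite complex
$$\cB:=\prod_{\ell\in\Phi}\Lambda_\ell/\mu$$
are finite 2-groups. The group $\tg$ acts on $\cB$ by $(u,s)\mapsto(u\circ\gamma^{-1},s)$. It fixes the point $b_0$ at which every $u$ is zero.

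For $b=([u_\ell,s_\ell])_\ell\in\cB$, define a complex line
$$L_\ell(b):=\{(u_\ell(x),s_\ell x):x\in\ell\}\subset\CC^3\oplus\ell,$$
and let $S(L_\ell(b))$ be its unit circle. Let $J\to\cB$ be the fiber bundle with fibers
$$J_b=\Big(\bigsqcup_{\ell\in\Phi}S(L_\ell(b))\Big)^{*8}.$$
The isometry $\mathrm{id}\oplus\gamma:\CC^3\oplus\ell\to\CC^3\oplus\gamma\ell$ takes $L_\ell(b)$ to $L_{\gamma\ell}(\gamma b)$. Thus $\tg$ acts on $J$, and on the space $\cS$ of continuous sections of $J$.

\begin{prop}\label{prop:S}
There is a $\tg$-equivariant map $\hw\to\cS$.
\end{prop}

\begin{proof}[Proof that Proposition \ref{prop:S} implies Proposition \ref{prop:vectors}]
Call the map $f$. The space $Z$ is the subspace of $\hw\times\cB$ where all $s_\ell$ vanish, and there $L_\ell(b)=u_\ell(\ell)\subset\CC^3$. For $(x,b)\in Z$, write $f(x)(b)=\sum_it_iy_i$ in the join. Regard $y_i$ as a unit vector of $\CC^3$, and let $\xi_i(x,b)$ be its scalar multiple $t_iy_i$. These maps are continuous, and they are invariant because $\tg$ acts trivially on the summand $\CC^3$. Finally, $L_\ell=g\ell$ at the point $\kappa(g)$.
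\end{proof}

The proof of Proposition \ref{prop:S} takes three lemmas. Evaluating a section at $b_0$ and collapsing each circle to a point gives an equivariant map $q:\cS\to J_{b_0}\to\Phi^{*8}$.

\begin{lem}\label{lem:pi}
At any base point, $\pi_n(\cS)$ is a finite 2-group for $1\le n\le6$. The kernel and cokernel of $q_*:\pi_7(\cS)\to\pi_7(\Phi^{*8})$ are finite 2-groups.
\end{lem}

\begin{proof}
The fiber $J_{b_0}$ is a 6-connected finite complex, so its homotopy groups are finitely generated. They form constant local systems on $\cB$, because the structure group of $J$ is a torus. Hence every group $H^i(\cB,b_0;\pi_j(J_{b_0}))$ is a finite 2-group.

Let $\cS'$ be a fiber of the evaluation fibration $\cS\to J_{b_0}$. The Moore--Postnikov tower of $J\to\cB$ gives a tower of relative section spaces converging to $\cS'$, as in \cite{Federer}. The $j$-th layer has $n$-th homotopy group $H^{j-n}(\cB,b_0;\pi_j(J_{b_0}))$. For each $n$, only finitely many of these groups are nonzero. So $\pi_n(\cS')$ is a finite 2-group for all $n\geq1$.

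The map $J_{b_0}\to\Phi^{*8}$ is an isomorphism on $H_7\cong\widetilde H_0(\Phi)^{\otimes8}$, and hence on $\pi_7$. The lemma follows from the exact sequence of the evaluation fibration.
\end{proof}

Let $E:=(\tg/Q)^{*10}$. This is an 8-connected $\tg$-complex of dimension 9 whose stabilizers are 2-groups. The fixed set of every 2-subgroup is nonempty and 8-connected. For a $\tg$-complex $X$, let $X^s$ be the subcomplex of points with nontrivial stabilizer. By Lemma \ref{lem:two}(2), $E^s$ is the disjoint union of the nine fixed sets $E^{\iota_\ell}$.

\begin{lem}\label{lem:81}
Let $U$ be a $\tg$-module.
\begin{enumerate}
\item For $2\le n\le8$, the group $H^n_{\tg}(E,E^s;U)$ is annihilated by $81$.
\item If $U$ is a finite 2-group, then the restriction $H^n(\tg;U)\to H^n(\tg_0;U)$ is surjective for $n=1$ and injective for $n=2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be the kernel of the augmentation $\Z[\Phi]\to\Z$. It has the basis $\{\ell-\ell_0:\ell\ne\ell_0\}$, so it is a free $\Z[Q]$-module by Lemma \ref{lem:two}(1).

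(1) The complex $C_*(E,E^s)$ consists of free $\Z[Q]$-modules. Its only homology in degrees at most 8 is $H_1\cong I$, which is free. By induction on $n$, the boundaries form a direct summand of $C_n$ for $n\le8$. For $2\le n\le8$, an $n$-cocycle vanishes on cycles, so it factors through the boundaries in $C_{n-1}$ and is a coboundary. Thus $H^n_Q(E,E^s;U)=0$. The claim follows by transfer, since $[\tg:Q]=81$.

(2) By transfer again, $\Ext^1_{\tg}(I,U)$ is annihilated by 81. It is also a 2-group, so it is zero. Since $\Z[\Phi]=\Z[\tg/\tg_0]$, Shapiro's lemma gives the exact sequence
$$H^1(\tg;U)\to H^1(\tg_0;U)\to\Ext^1_{\tg}(I,U)\to H^2(\tg;U)\to H^2(\tg_0;U),$$
which proves the claim.
\end{proof}

\begin{lem}\label{lem:lift}
There is a $\tg$-invariant path component $\cS^0$ of $\cS$, and a lift of the action to its universal cover $\widetilde\cS$, for which an equivariant map $E^s\to\widetilde\cS$ exists.
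\end{lem}

\begin{proof}
Let $V_\ell$ be the space of 8-tuples of vectors that span $\CC^3\oplus\ell$. It is homotopy equivalent to the Stiefel manifold $\mathrm U_8/\mathrm U_4$, which is 8-connected. Given such a tuple and a point $b\in\cB$, let $y_1,\dots,y_8$ be the orthogonal projections of the vectors to $L_\ell(b)$. They are not all zero, so they define the point
$$\sum_{i=1}^8\frac{|y_i|}{|y_1|+\dots+|y_8|}\cdot\frac{y_i}{|y_i|}\in J_b.$$
This gives an equivariant map $c:\bigsqcup_\ell V_\ell\to\cS$. For $\ell\ne\ell'$, take a tuple in $V_\ell$ whose last four vectors vanish, and one in $V_{\ell'}$ whose first four vectors vanish. The two sections use disjoint sets of join coordinates, so a straight line connects them. Hence the image of $c$ lies in a single component $\cS^0$, which must be invariant.

The stabilizers of points of $E^{\iota_{\ell_0}}$ in $\tg_0$ lie in $Q$, which acts trivially on $V_{\ell_0}$ by Lemma \ref{lem:two}(1). Lemma \ref{lem:cells} gives a $\tg_0$-map $E^{\iota_{\ell_0}}\to V_{\ell_0}$, and this induces a $\tg$-map $E^s\to\bigsqcup_\ell V_\ell$. It remains to lift the action and the map $c$.

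The section space $\cS$ is locally contractible, so $\cS^0$ has a universal cover $\widetilde\cS$. The pairs consisting of an element of $\tg$ and a lift of its action to $\widetilde\cS$ form an extension
$$1\to\pi\to\Pi\to\tg\to1,$$
where $\pi=\pi_1(\cS^0)$ is a finite 2-group. Since $V_{\ell_0}$ is simply connected, $c$ has a lift $\tilde c:V_{\ell_0}\to\widetilde\cS$. There is a unique splitting $\sigma_0:\tg_0\to\Pi$ that makes $\tilde c$ equivariant.

We claim that in any extension of $\tg$ by a finite 2-group $\pi$, a splitting $\sigma_0$ over $\tg_0$ extends to $\tg$. Suppose first that $\pi$ is abelian. By the injectivity in Lemma \ref{lem:81}(2), there is a splitting over $\tg$. On $\tg_0$ it differs from $\sigma_0$ by a 1-cocycle. This cocycle extends to $\tg$, by the surjectivity in Lemma \ref{lem:81}(2) and because coboundaries extend. So the splitting can be corrected to agree with $\sigma_0$. In general, use induction on $|\pi|$ to extend $\sigma_0$ modulo the center of $\pi$. The preimage in $\Pi$ of the resulting copy of $\tg$ is an extension by that center, and it contains $\sigma_0(\tg_0)$. The abelian case now proves the claim.

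The extended splitting defines an action of $\tg$ on $\widetilde\cS$. The map $\tilde c$ then extends equivariantly to $\tg\times_{\tg_0}V_{\ell_0}=\bigsqcup_\ell V_\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:S}]
Start from the map $E^s\to\widetilde\cS$ of Lemma \ref{lem:lift}. For $2\le n\le6$, the group $H^{n+1}_{\tg}(E,E^s;\pi_n\widetilde\cS)$ is a 2-group by Lemma \ref{lem:pi} and is annihilated by 81 by Lemma \ref{lem:81}. So it vanishes, and the map extends equivariantly to $E^s\cup E^{(7)}$. The next obstruction lies in $H^8_{\tg}(E,E^s;\pi_7\widetilde\cS)$ and is annihilated by 81.

The manifold $\hw$ has dimension 8. Its stabilizers are conjugate to subgroups of $D$, so they are 2-groups. By Lemma \ref{lem:cells} there is an equivariant map $\hw\to E$, which we may take to be cellular. It sends $\hw^s$ into $E^s$. By composition we obtain an equivariant map $\hw^s\cup\hw^{(7)}\to\widetilde\cS$ whose obstruction class
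$$\mathfrak o\in H^8_{\tg}(\hw,\hw^s;\pi_7\widetilde\cS)$$
satisfies $81\,\mathfrak o=0$.

Since $\Phi^{*8}$ is 6-connected, the class $q_*\mathfrak o\in H^8_{\tg}(\hw,\hw^s;\pi_7\Phi^{*8})$ depends only on the equivariant homotopy class of a map $\hw^s\to\Phi^{*8}$. Every equivariant map sends the fixed set of $\iota_\ell$ into the simplex $\{\ell\}^{*8}$. So any two equivariant maps on $\hw^s$ are joined by an equivariant straight-line homotopy. One of them extends to $\hw$, namely the restriction of the map $\hw\to W\to\Phi^{*8}$ from Proposition \ref{prop:W}. Therefore $q_*\mathfrak o=0$.

By Lemma \ref{lem:pi}, $q_*$ becomes an isomorphism after inverting 2. So $\mathfrak o$ is annihilated by a power of 2 as well as by 81, and $\mathfrak o=0$. This gives an equivariant map $\hw\to\widetilde\cS\to\cS$.
\end{proof}

The proof of Theorem \ref{thm:complexity} is complete.

\section{What changes if all nine flex points are required?}\label{sec:all}

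Proposition \ref{prop:W} uses that each stabilizer fixes some flex point. A nontrivial element of $\Gamma$ never fixes an ordering of $\Phi$, and for $\xa$ the obstruction in degree 8 survives.

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $\Omega$ be the set of orderings of $\Phi$. The cover $\xa\to\x$ is the pullback of $\SU\times_{\tg}\Omega\to\SU/\tg$ along $\rho$ followed by the Gram--Schmidt map. The base of the latter cover is an 8-manifold, so $g(\xa/\x)\le9$ by Theorem \ref{thm:schwarz}.

For the lower bound, pull back along $\PU/P\to\x$, $gP\mapsto g\cdot F_0$. Since $P$ acts freely on $\Omega$, the result is a disjoint union of copies of $\PU\to\PU/P$, and it has the same genus as one copy. By Theorem \ref{thm:schwarz}(3), it suffices to find a class in $H^8(BP;\F_3)$ that is nonzero on $\PU/P$.

We have $P=S'\rtimes\langle A\rangle$, where $S'=\langle B,C\rangle\cong\F_3^2$ is the 3-torsion subgroup of $T$. The projection $a:P\to S'$, $sA^j\mapsto s$, is a 1-cocycle for the conjugation action. This action preserves the determinant pairing on $S'$, because $P$ is a 3-group. Let $\eta=a\cup a\in H^2(BP;\F_3)$. A basis of $\pi_1(T/S')$ maps to a basis $s,t$ of $S'$, and
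$$\eta(s,t)-\eta(t,s)=2\det(s,t)\ne0.$$
By Lemma \ref{lem:euler}, $cl^*(e\cup\eta)\ne0$. Hence $g(\xa/\x)\ge9$.
\end{proof}

\begin{remark}
We do not determine the topological complexity of approximating all nine flex points. The construction in Section \ref{sec:alg} depends on a Sylow 2-subgroup fixing one of the solutions, and this fails for orderings.
\end{remark}

\end{document}
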